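\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\fD{\mathfrak D}
\def\fL{\mathfrak L}
\def\fE{\mathfrak E}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\etabar{{\bar\eta}}
\def\nubar{{\bar\nu}}

\begin{document}

\title{The threshold for $\kappa$-free cogenerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20K20, 20K35, 16D40; Secondary 03E35, 03E55, 03E75}
\keywords{almost free groups, cotorsion modules, flat Mittag-Leffler modules, stationary reflection}

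\begin{abstract}
Dugas, Herden and Shelah proved in ZFC that an abelian group $C$ is cotorsion as soon as $\Ext(F,C)=0$ for all $\aleph_k$-free groups $F$. We extend this to modules over every countable ring and, if $0^\sharp$ does not exist, to $\kappa$-free modules for every $\kappa$. We then show that neither restriction can be dropped. Relative to infinitely many supercompact cardinals, the statement consistently fails for $\aleph_\omega$-free abelian groups. Moreover, there is in ZFC a principal ideal domain over which it fails even for the class of all flat Mittag-Leffler modules.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given an uncountable cardinal $\kappa$, an abelian group is \emph{$\kappa$-free} when all its subgroups of size less than $\kappa$ are free. How far from free such a group can provably be depends on the test one applies. Magidor and Shelah \cite{MS} showed that non-free $\kappa$-free groups exist for all $\kappa$ below the first fixed point of the $\aleph$-function and, using large cardinals, that this bound is best possible. For nonzero $\kappa$-free groups with trivial dual, Shelah first obtained all $\kappa<\aleph_\omega$ in \cite{S883}. In \cite{S1028} he reached all $\kappa<\aleph_{\omega_1\cdot\omega}$ and showed, again using large cardinals, that ZFC can go no further.

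In this note we determine the corresponding threshold for a third test, the detection of cotorsion. We work with left modules over a ring $R$ and write $\Ext$ for $\Ext^1_R$. A module $C$ is \emph{cotorsion} if $\Ext(F,C)=0$ for all flat $F$. Following \cite{DHS}, a class of flat modules is a \emph{cogenerating family} if it suffices to let $F$ range over this class. We call a module \emph{$\kappa$-free} if each subset of size less than $\kappa$ lies in a pure free submodule. For $R=\Z$ this is the notion above, and in general such modules are flat and Mittag-Leffler, see \cite{HT}. G\"obel and Prelle \cite{GP} proved that the $\aleph_1$-free groups form a cogenerating family. Our starting point is the following result of Dugas, Herden and Shelah.

\begin{theorem}[\cite{DHS}]\label{old}
For every integer $k\ge1$, the $\aleph_k$-free abelian groups form a cogenerating family.
\end{theorem}

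They also note that under V=L one may replace $\aleph_k$ by any uncountable cardinal. In another direction, Bazzoni and \v S\v tov\'\i\v cek \cite{BS} showed that the flat Mittag-Leffler modules form a cogenerating family over every countable ring. Our first theorem contains these three statements.

\begin{theorem}\label{pos}
Let $R$ be a countable ring and $\kappa$ an uncountable cardinal. Assume that $\kappa<\aleph_\omega$ or that $0^\sharp$ does not exist. Then the following are equivalent for an $R$-module $C$.
\begin{itemize}
\item[(i)] $C$ is cotorsion.
\item[(ii)] $\Ext(F,C)=0$ for all $\kappa$-free $R$-modules $F$.
\end{itemize}
\end{theorem}

In view of \cite{S1028}, one might expect Theorem \ref{old} to persist in ZFC up to $\aleph_{\omega_1\cdot\omega}$. Our main result says that it can already fail at $\aleph_\omega$. A \emph{filtration} of a module is a continuous well-ordered chain of submodules leading from $0$ to the whole module. Its \emph{factors} are the quotients of consecutive terms.

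\begin{theorem}\label{main}
If ZFC is consistent with the existence of infinitely many supercompact cardinals, then it is consistent with the conjunction of the following statements.
\begin{itemize}
\item[(i)] Every $\aleph_\omega$-free abelian group has a filtration whose factors are $\aleph_1$-free of size at most $\aleph_\omega$.
\item[(ii)] There is an abelian group $C$ of size at most $\aleph_{\omega+1}$ which is not cotorsion, although $\Ext(F,C)=0$ for all $\aleph_\omega$-free groups $F$.
\end{itemize}
\end{theorem}

By Theorem \ref{pos}, some large cardinal assumption is necessary here. The two theorems together locate the threshold.

\begin{corollary}
Under the consistency assumption of Theorem \ref{main}, $\aleph_\omega$ is the least uncountable $\kappa$ for which ZFC does not prove that the $\kappa$-free abelian groups form a cogenerating family. For $\kappa=\aleph_\omega$ this statement is independent of ZFC.
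\end{corollary}

The restriction on the ring cannot be dropped either. Cort\'es-Izurdiaga \cite{CI} extended the theorem of \cite{BS} to certain uncountable rings. To our knowledge it has remained open whether it holds for all rings. The answer is negative.

\begin{theorem}[ZFC]\label{pid}
Let $R=L[t]$ for a field $L$ with $|L|\ge\beth_{\omega^2}$. Then there is an $R$-module $C$ which is not cotorsion, although $\Ext(F,C)=0$ for all flat Mittag-Leffler $R$-modules $F$.
\end{theorem}

Section \ref{s2} proves Theorem \ref{pos} by combining the trees of \cite{S883,DHS} with the counting argument of \cite{BS}. Sections \ref{s3} and \ref{s4} prepare the algebra and the set theory for Theorem \ref{main}, which is proved in Section \ref{s5}. The central step is to enlarge the $\aleph_\omega$-free groups to a union of countably many classes, such that factoring out an elementary submodel leads from one of these classes to another. Section \ref{s6} uses the same scheme for Theorem \ref{pid}.

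We use \cite{EM,GT} for algebraic and \cite{J} for set-theoretic background. We frequently apply \emph{Eklof's Lemma}: if $\Ext(A,C)=0$ for all factors $A$ of a filtration of $F$, then $\Ext(F,C)=0$. The letter $\Theta$ always denotes a sufficiently large regular cardinal, and $\cH(\Theta)$ is the collection of sets hereditarily of size less than $\Theta$.

\section{Tree modules and the proof of Theorem \ref{pos}}\label{s2}

\subsection{The modules}
Let $R$ be any ring and $N$ a countably presented flat module. Then $N$ is the direct limit of a sequence of maps $f_n:P_n\to P_{n+1}$ between finitely generated free modules, see \cite{GT}.

Let $\mu_1,\dots,\mu_k$ be infinite cardinals, let $\Lambda_m$ be a nonempty set of strictly increasing functions $\omega\to\mu_m$, and put $\Lambda=\Lambda_1\times\dots\times\Lambda_k$. For $\etabar=(\eta_1,\dots,\eta_k)\in\Lambda$, $1\le m\le k$ and $n<\omega$, let $\etabar\langle m,n\rangle$ be the tuple obtained from $\etabar$ by replacing $\eta_m$ with $\eta_m{\upharpoonright}n$. These tuples are the \emph{nodes} of $\etabar$. A node determines its $m$ and $n$.

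\begin{definition}
A set $\Omega\subseteq\Lambda$ is \emph{free} if there are a well-ordering of $\Omega$ and integers $m(\etabar)$, $n(\etabar)$ $(\etabar\in\Omega)$ such that, for $n\ge n(\etabar)$, the node $\etabar\langle m(\etabar),n\rangle$ is not a node of any predecessor of $\etabar$. We call $\Lambda$ \emph{$\kappa$-free} if all its subsets of size less than $\kappa$ are free.
\end{definition}

By a lemma going back to \cite{S883}, the set $\Lambda$ is always $\aleph_k$-free; see \cite[Theorem 10 and Remark 13]{DHS}.

Let $T$ be the direct sum of the following copies of the modules $P_n$, which we call \emph{blocks}: a copy $P_ny_{\etabar n}$ for each $\etabar\in\Lambda$ and $n<\omega$, and a copy $P_ne_\nubar$ for each node $\nubar=\etabar\langle m,n\rangle$. Let $U\subseteq T$ be generated by the elements
\[
r_{\etabar n}(x)=xy_{\etabar n}-f_n(x)y_{\etabar,n+1}-\sum_{m=1}^k xe_{\etabar\langle m,n\rangle}
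\qquad(\etabar\in\Lambda,\ n<\omega,\ x\in P_n),
\]
and put $F(\Lambda)=T/U$. For $k=0$ the set $\Lambda$ is a singleton and $F(\Lambda)=N$.

\begin{lemma}\label{free}
If $k\ge1$, $\kappa$ is uncountable and $\Lambda$ is $\kappa$-free, then $F(\Lambda)$ is $\kappa$-free.
\end{lemma}

\begin{proof}
For $\Omega\subseteq\Lambda$, let $T_\Omega$ be the sum of all blocks $P_ne_\nubar$ and of the blocks $P_ny_{\etabar n}$ with $\etabar\in\Omega$. Let $U_\Omega$ be generated by the $r_{\etabar n}(x)$ with $\etabar\in\Omega$. In a sum $\sum r_{\etabar n}(x_{\etabar n})$, if $n$ is least with $x_{\etabar n}\ne0$ for a given $\etabar$, then the component in $P_ny_{\etabar n}$ is nonzero. Hence $T_\Omega\cap U=U_\Omega$, and $F_\Omega=T_\Omega/U_\Omega$ is a submodule of $F(\Lambda)$. It is pure, since the quotient $N^{(\Lambda\setminus\Omega)}$ is flat. Every subset of $F(\Lambda)$ of size less than $\kappa$ lies in some $F_\Omega$ with $|\Omega|<\kappa$. So it suffices to show that $F_\Omega$ is free when $\Omega$ is.

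Assign to each pair $(\etabar,n)\in\Omega\times\omega$ a \emph{leading block}, namely $P_ne_{\etabar\langle m(\etabar),n\rangle}$ if $n\ge n(\etabar)$, and $P_ny_{\etabar n}$ otherwise. Different pairs have different leading blocks. Well-order the pairs first by $\etabar$, and for fixed $\etabar$ take $n(\etabar),n(\etabar)+1,\dots$ followed by $n(\etabar)-1,\dots,0$. A node of $\etabar$ cannot give the leading block of a pair with a later first entry. Therefore $r_{\etabar n}(x)$ has component $\pm x$ in the leading block of $(\etabar,n)$, and each of its other components lies in a non-leading block or in the leading block of an earlier pair. By this triangularity $T_\Omega=U_\Omega\oplus T'$, where $T'$ is the sum of the non-leading blocks of $T_\Omega$. Thus $F_\Omega\cong T'$ is free.
\end{proof}

\subsection{The counting}
We need no prediction principle. Instead we apply the cardinality argument of \cite{BS} once in each coordinate.

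\begin{lemma}\label{count}
Assume that $\Ext(N,C)\ne0$ and that, for $1\le m\le k$,
\[
\mu_m\ge|C|+|\Lambda_1\times\dots\times\Lambda_{m-1}|\qquad\text{and}\qquad 2^{|\Lambda_m|}>2^{\mu_m}.
\]
Then $\Ext(F(\Lambda),C)\ne0$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being the assumption. Let $\Lambda'=\Lambda_1\times\dots\times\Lambda_{k-1}$, and let $B\subseteq F(\Lambda)$ be the image of the sum of all blocks $P_ne_{\etabar\langle k,n\rangle}$. Then $B$ has at most $\mu_k$ generators, so $|\Hom(B,C)|\le2^{\mu_k}$. Modulo $B$, the generators and relations separate according to the value of $\eta_k$, whence $F(\Lambda)/B\cong F(\Lambda')^{(\Lambda_k)}$. In the exact sequence
\[
\Hom(B,C)\longrightarrow\Ext(F(\Lambda'),C)^{\Lambda_k}\longrightarrow\Ext(F(\Lambda),C)
\]
the middle term has at least $2^{|\Lambda_k|}$ elements. So the last term is nonzero.
\end{proof}

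\begin{proof}[Proof of Theorem \ref{pos}]
Since $\kappa$-free modules are flat, (i) implies (ii). Suppose that $C$ is not cotorsion. As $R$ is countable, every flat module has a filtration with countable flat factors. By Eklof's Lemma, $\Ext(N,C)\ne0$ for some countable, hence countably presented, flat module $N$. It remains to find $\Lambda$ satisfying the hypotheses of Lemmas \ref{free} and \ref{count}.

If $\kappa=\aleph_k$, choose strong limit cardinals $|C|<\mu_1<\dots<\mu_k$ of cofinality $\omega$, and let $\Lambda_m$ consist of all strictly increasing functions $\omega\to\mu_m$. Then $|\Lambda_m|=\mu_m^{\aleph_0}=2^{\mu_m}$, and $\Lambda$ is as required.

If $0^\sharp$ does not exist, take $k=1$ and a strong limit cardinal $\mu=\mu_1>\kappa+|C|$ of cofinality $\omega$. Jensen's covering theorem yields $2^\mu=\mu^+$ and $\square_\mu$. The latter implies the principle $\mathrm{ADS}_\mu$, see \cite{CFM}: there is a set $\Lambda$ of $\mu^+$ strictly increasing functions $\omega\to\mu$ such that, for every $\Omega\subseteq\Lambda$ with $|\Omega|\le\mu$, there are integers $i_\eta$ making the sets $\{\eta(i)\mid i\ge i_\eta\}$ $(\eta\in\Omega)$ pairwise disjoint. Any well-ordering of $\Omega$ along which $i_\eta$ is non-decreasing shows that $\Omega$ is free, with $n(\eta)=i_\eta+1$. So $\Lambda$ is $\kappa$-free, and $2^{|\Lambda|}>2^\mu$.
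\end{proof}

\begin{remark}
Countability of $R$ was used only to find $N$. Hence Theorem \ref{pos} holds for every ring over which the countably presented flat modules form a cogenerating family, for instance for every principal ideal domain with countably many primes.
\end{remark}

\section{Filtrations by small $\aleph_1$-free groups}\label{s3}

Until the end of Section \ref{s5}, all modules are abelian groups.

\begin{definition}
For an infinite cardinal $\nu$, let $\fD_\nu$ be the class of groups having a filtration whose factors are $\aleph_1$-free of size at most $\nu$. For $n<\omega$, let $\fL_n$ be the class of groups all of whose subgroups of size less than $\aleph_\omega$ belong to $\fD_{\aleph_n}$.
\end{definition}

Intersecting a filtration with a subgroup shows that $\fD_\nu$ is closed under subgroups and consists of $\aleph_1$-free groups. The same then holds for $\fL_n$. A group with a filtration whose factors lie in $\fD_\nu$ lies in $\fD_\nu$. Every $\aleph_\omega$-free group lies in $\fL_0$, and $\fL_0\subseteq\fL_1\subseteq\cdots$.

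We begin with a simple form of Hill's Lemma, cf.\ \cite{GT}.

\begin{lemma}\label{hill}
For $G\in\fD_\nu$ there is a map $c:G\to[G]^{\le\nu}$ with $c(0)=\emptyset$ such that $G/A\in\fD_\nu$ for every subgroup $A$ which is $c$-closed, that is, satisfies $c(a)\subseteq A$ for all $a\in A$.
\end{lemma}

\begin{proof}
Let $\langle G_\alpha\rangle$ witness $G\in\fD_\nu$. For $a\in G_{\alpha+1}\setminus G_\alpha$, let $c(a)$ be a set of representatives of $G_{\alpha+1}/G_\alpha$. For $c$-closed $A$, the chain $\langle(G_\alpha+A)/A\rangle$ has the factors $G_{\alpha+1}/(G_\alpha+(A\cap G_{\alpha+1}))$. Such a factor equals $G_{\alpha+1}/G_\alpha$ if $A\cap G_{\alpha+1}\subseteq G_\alpha$, and is zero otherwise.
\end{proof}

The next lemma has no analog for the class of free groups. This is the reason for working with $\fD_\nu$.

\begin{lemma}\label{limit}
Let $K_i$ $(i\in I)$ be subgroups of a group $H$, where $0<|I|\le\nu$, such that any countably many of them are contained in a further one. Put $K=\bigcup_{i\in I}K_i$. If $H/K_i\in\fD_\nu$ for all $i\in I$, then $H/K\in\fD_\nu$.
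\end{lemma}

\begin{proof}
If $A\subseteq H$ is a countable subgroup, then $A\cap K=A\cap K_i$ for some $i$. So $A/(A\cap K)$ embeds in $H/K_i$ and is free. Thus $H/K$ is $\aleph_1$-free, which settles the case $|H|\le\nu$. We continue by induction on $|H|$.

Let $|H|>\nu$, and let $c_i$ be given by Lemma \ref{hill} for $H/K_i$. Since $|I|\le\nu$, there is a filtration $\langle H_\alpha\mid\alpha\le|H|\rangle$ of $H$ such that, for $\alpha<|H|$, we have $|H_\alpha|<|H|$ and the image of $H_\alpha$ in each $H/K_i$ is $c_i$-closed. Hence $H/(H_\alpha+K_i)\in\fD_\nu$. Fix $\alpha<|H|$ and put $K_i'=H_{\alpha+1}\cap(H_\alpha+K_i)$. Then $H_{\alpha+1}/K_i'$ embeds in $H/(H_\alpha+K_i)$ and so lies in $\fD_\nu$. By the induction hypothesis,
\[
(H_{\alpha+1}+K)/(H_\alpha+K)\cong H_{\alpha+1}\Big/\bigcup_{i\in I}K_i'\ \in\ \fD_\nu .
\]
These groups are the factors of a filtration of $H/K$.
\end{proof}

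\section{A reflection principle}\label{s4}

\subsection{The principle}
Let $\theta$ be a regular uncountable cardinal, $X$ a set and $P=[X]^{<\theta}$. A set $a\subseteq P$ is \emph{closed} under a function $g:[P]^{<\omega}\to[P]^{\le\aleph_0}$ if $g(s)\subseteq a$ for all finite $s\subseteq a$. We call $\cT\subseteq P$ \emph{large} if for every such $g$ there is a countable $g$-closed $a\subseteq P$ with $\bigcup a\in\cT$. Equivalently, the set of countable $a\subseteq P$ with $\bigcup a\in\cT$ is stationary in $[P]^{\le\aleph_0}$.

\begin{definition}
$\mathrm R(\theta)$ is the following statement. For every set $X$, every large $\cT\subseteq[X]^{<\theta}$ and every map $h:\cT\to[X]^{<\theta}$, there is a continuous, weakly increasing chain $\langle x_i\mid i<\theta\rangle$ in $[X]^{<\theta}$ such that
\[
\Big\{i<\theta\ \Big|\ x_i\in\cT\text{ and }h(x_i)\subseteq\bigcup_{l<\theta}x_l\Big\}
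\]
is stationary in $\theta$.
\end{definition}

This is a variant of the reflection of stationary sets of internally approachable structures in \cite{FMS}. We use it through the following lemma.

\begin{lemma}\label{refl}
Assume $\mathrm R(\theta)$, where $\aleph_n<\theta<\aleph_\omega$. Let $F\in\fL_n$ and $P=[F]^{<\theta}$. Then there is $g:[P]^{<\omega}\to[P]^{\le\aleph_0}$ such that for every countable $g$-closed $a\subseteq P$, the set $K=\bigcup a$ is a subgroup of $F$ and all subgroups of $F/K$ of size less than $\theta$ lie in $\fD_{\aleph_n}$.
\end{lemma}

\begin{proof}
Let $\cT$ be the set of subgroups $K\in P$ for which there is a subgroup $h(K)\in P$ containing $K$ with $h(K)/K\notin\fD_{\aleph_n}$. Suppose that $\cT$ is large. Take a chain $\langle x_i\rangle$ as in $\mathrm R(\theta)$, and let $S$ be the resulting stationary set. The union $G$ of the chain is a subgroup of size at most $\theta$, so $G\in\fD_{\aleph_n}$. Let $c$ be given by Lemma \ref{hill} for $G$. As $\theta>\aleph_n$ is regular, $x_i$ is $c$-closed for a club of $i<\theta$. For $i\in S$ in this club we get $h(x_i)/x_i\subseteq G/x_i\in\fD_{\aleph_n}$, a contradiction.

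So some $g$ witnesses that $\cT$ is not large. Add to each $g(s)$ the subgroup generated by $\bigcup s$, as one further element. Then $\bigcup a$ is a subgroup for every $g$-closed $a$, and $g$ is as required.
\end{proof}

\subsection{The model}
Let (H) be the conjunction of the following statements.
\begin{itemize}
\item[(H1)] $\aleph_\omega$ is a strong limit, and $\lambda^{\aleph_k}=\lambda$ for all regular $\lambda>\aleph_\omega$ and all $k<\omega$.
\item[(H2)] $\mathrm R(\aleph_k)$ holds for infinitely many $k<\omega$.
\end{itemize}
We obtain (H) by collapsing a sequence of supercompact cardinals, a method due to Magidor \cite{M}.

\begin{theorem}\label{con}
If ZFC is consistent with the existence of infinitely many supercompact cardinals, then it is consistent with {\rm(H)}.
\end{theorem}

\begin{proof}
By Apter's version \cite{A} of Laver's theorem \cite{L}, we may assume that $V$ has cardinals $\kappa_0<\kappa_1<\cdots$ such that each $\kappa_n$ is supercompact and remains so after any $\kappa_n$-directed closed forcing. Put $\theta_0=\aleph_1$ and $\theta_{n+1}=\kappa_n^+$. Let $G$ be generic for the full support product of Levy collapses
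\[
\PP=\prod_{n<\omega}\Col(\theta_n,{<}\kappa_n).
\]
We write $\PP_{<n}$, $G_{<n}$, and so on, for subproducts and their generics. Then $|\PP_{<n}|<\theta_n$, and $\PP_{\ge n}$ is $\theta_n$-directed closed. We use Easton's Lemma in the following form.
\begin{itemize}
\item[(E)] If $\theta$ is regular, $|\mathbb A|<\theta$ and $\mathbb B$ is $\theta$-closed, then every sequence of ordinals of length less than $\theta$ in the extension by $\mathbb A\times\mathbb B$ lies in the extension by $\mathbb A$.
\end{itemize}
In particular each $\theta_n$ stays regular. The cardinals strictly between $\theta_n$ and $\kappa_n$ are collapsed. So in $V[G]$ the $\theta_n$ are cardinals cofinal in $\aleph_\omega$.

By (E), each function $\kappa_n\to\lambda$ in $V[G]$ lies in $V[G_{\le n}]$. Counting names, there are at most $(\lambda^{\kappa_n})^V$ of them. For $\lambda=2$ this number is less than $\kappa_{n+1}$. For regular $\lambda>\sup_l\kappa_l$ it is $\lambda$, by Solovay's theorem that $\lambda^{<\kappa}=\lambda$ for all regular $\lambda$ above a supercompact $\kappa$. This proves (H1).

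Fix $n$ and write $\theta=\theta_n$, $\kappa=\kappa_n$. We verify $\mathrm R(\theta)$ in $V[G]$. Let $X,\cT,h$ be given, where we may assume that $X$ is a nonzero ordinal, and let $P=[X]^{<\theta}$. In $W=V[G_{>n}]$ the cardinal $\kappa$ is supercompact, and $V[G]=W[G_{\le n}]$. Choose a cardinal $\lambda\ge\kappa$ with $X\subseteq\lambda$ and an elementary embedding $j:W\to M$ with critical point $\kappa$, such that $j(\kappa)>\lambda$ and $M$ is closed under $\lambda$-sequences in $W$. Then $j$ fixes each condition of $\PP_{\le n}$, and
\[
j(\PP_{\le n})\cong\PP_{\le n}\times\mathbb B,\qquad\text{where }\mathbb B=\Col(\theta,[\kappa,j(\kappa)))
\]
is $\theta$-closed in $W$. Let $G'$ be $\mathbb B$-generic over $V[G]$. In $V[G][G']$, the map $j$ extends to an elementary embedding $j:V[G]\to M^*=M[G_{\le n}\times G']$.

Apply (E) in $W$ to $\PP_{<n}$ and $\Col(\theta,{<}\kappa)\times\mathbb B$. It shows that in $V[G][G']$ the cardinal $\theta$ is regular and $[X]^{<\theta}$ is still $P$. Since $\PP_{\le n}$ adds no countable sequences to $W$, the forcing $\mathbb B$ is countably closed in $V[G]$. It therefore preserves stationary subsets of $[P]^{\le\aleph_0}$, and $\cT$ is large in $V[G][G']$.

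Take a surjection $e:\theta\to X$ in $M^*$ and put $x_i=e[i]\in P$. We claim that $S=\{i<\theta\mid x_i\in\cT\}$ is stationary in $V[G][G']$. Given a club $E\subseteq\theta$, choose for each $x\in P$ some $i(x)\in E$ with $x\subseteq x_{i(x)}$. By largeness there is a nonempty countable $a\subseteq P$, closed under $x\mapsto x_{i(x)}$, with $\bigcup a\in\cT$. Then $\bigcup a=x_i$ for $i=\sup\{i(x)\mid x\in a\}\in E$. This proves the claim.

Since $j{\upharpoonright}X\in M$, the continuous chain $y_i=j[x_i]$ $(i<\theta)$ belongs to $M^*$, and its union is $j[X]$. We have $j(x)=j[x]$ for all $x\in P$. So for $i\in S$,
\[
y_i=j(x_i)\in j(\cT)\qquad\text{and}\qquad j(h)(y_i)=j[h(x_i)]\subseteq j[X].
\]
Thus the conclusion of $\mathrm R(\theta)$ holds in $M^*$ for $j(X),j(\cT),j(h)$. As $j(\theta)=\theta$, elementarity gives the conclusion in $V[G]$ for $X,\cT,h$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{s5}

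By Theorem \ref{con}, it suffices to derive (i) and (ii) from (H), which we assume throughout this section. Call a set $M$ \emph{$m$-closed} if every $u\subseteq M$ with $|u|<\aleph_\omega$ is the union of at most $\aleph_m$ elements of $M$.

\begin{lemma}\label{chain}
Let $F$ be a group of size $\lambda>\aleph_\omega$. There is a continuous chain $\langle M_\alpha\mid\alpha<\cf\lambda\rangle$ of elementary submodels of $\cH(\Theta)$ of size less than $\lambda$ such that $\aleph_\omega\cup\{F\}\subseteq M_0$, $F\subseteq\bigcup_\alpha M_\alpha$, and each $M_\alpha$ is $m$-closed for some $m<\omega$ depending on $\alpha$.
\end{lemma}

\begin{proof}
For a limit ordinal $\delta$, define $m(\delta)$ by $\cf\delta=\aleph_{m(\delta)}$ if $\cf\delta<\aleph_\omega$, and let $m(\delta)=0$ otherwise. Observe:
\begin{itemize}
\item[$(*)$] If a set of size less than $\aleph_\omega$ is covered by an increasing chain of length $\delta$, then it is covered by at most $\aleph_{m(\delta)}$ members of the chain.
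\end{itemize}
Let $\mu\ge\aleph_\omega$ be a cardinal. By (H1), $\mu$ has at most $\mu$ bounded subsets of size less than $\aleph_\omega$. So, by $(*)$, each set $Y$ of size $\mu$ has a family $\cP(Y)\subseteq[Y]^{<\aleph_\omega}$ of size at most $\mu$ such that every $u\in[Y]^{<\aleph_\omega}$ is the union of at most $\aleph_{m(\mu)}$ members of $\cP(Y)$. Starting above any given subset of $\cH(\Theta)$ of size at most $\mu$, form a chain $Y_0\subseteq Y_1\subseteq\cdots$ of elementary submodels of size $\mu$ with $\cP(Y_l)\subseteq Y_{l+1}$. Its union is an $m(\mu)$-closed elementary submodel of size $\mu$.

If $\lambda=\mu^+$, put $m^*=m(\mu)$. If $\lambda$ is a limit cardinal, put $m^*=0$ and use only regular $\mu>\aleph_\omega$. In both cases each subset of $\cH(\Theta)$ of size less than $\lambda$ lies in an $m^*$-closed elementary submodel of size less than $\lambda$. Use such models for $M_0$ and at successor steps, exhausting $F$ along the way. At a limit $\delta<\cf\lambda$, the union $M_\delta$ is $\max\{m^*,m(\delta)\}$-closed by $(*)$.
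\end{proof}

The following lemma is the main step.

\begin{lemma}\label{key}
Let $F\in\fL_n$, and let $M\prec\cH(\Theta)$ be $m$-closed, where $m\ge n$ and $\aleph_\omega\cup\{F\}\subseteq M$. Then $F/(F\cap M)\in\fL_m$.
\end{lemma}

\begin{proof}
Let $H\subseteq F$ be a subgroup with $|H|<\aleph_\omega$. We have to show that $H/(H\cap M)\in\fD_{\aleph_m}$. By (H2), choose $\theta$ with $|H|+\aleph_n<\theta<\aleph_\omega$ such that $\mathrm R(\theta)$ holds. Put $P=[F]^{<\theta}$. By elementarity, $M$ contains a function $g$ as in Lemma \ref{refl}.

Write $H\cap M=\bigcup_{\xi<\omega_m}u_\xi$ with $u_\xi\in M$. Then $u_\xi\in P$. For countable $w\subseteq\omega_m$, let $a_w$ be the closure of $\{u_\xi\mid\xi\in w\}$ under $g$, and let $K_w=\bigcup a_w$. The set $a_w$ is a countable subset of $M\cap P$. Every element of $M\cap P$ is a subset of $M$, because $\theta\subseteq M$. Hence $K_w\subseteq F\cap M$. By the choice of $g$, the set $K_w$ is a subgroup and
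\[
H/(H\cap K_w)\cong(H+K_w)/K_w\in\fD_{\aleph_n}\subseteq\fD_{\aleph_m}.
\]
Since $m$ is finite, $[\omega_m]^{\le\aleph_0}$ has a cofinal subset $I$ of size at most $\aleph_m$. The groups $H\cap K_w$ increase with $w$, so any countably many of those with $w\in I$ lie in a further one. Their union is $H\cap M$. Now Lemma \ref{limit} gives $H/(H\cap M)\in\fD_{\aleph_m}$.
\end{proof}

As $\aleph_\omega$-free groups lie in $\fL_0$, the next theorem implies Theorem \ref{main}(i).

\begin{theorem}\label{dec}
Under {\rm(H)}, we have $\bigcup_{n<\omega}\fL_n\subseteq\fD_{\aleph_\omega}$.
\end{theorem}

\begin{proof}
We use induction on the size $\lambda$ of $F\in\fL_n$, for all $n$ simultaneously. If $\lambda\le\aleph_\omega$, it is enough that $F$ is $\aleph_1$-free. Otherwise take $\langle M_\alpha\rangle$ from Lemma \ref{chain} and put $F_\alpha=F\cap M_\alpha$. Then $F_0\in\fL_n$. By Lemma \ref{key}, each $F_{\alpha+1}/F_\alpha\subseteq F/F_\alpha$ lies in some $\fL_m$. All these groups have size less than $\lambda$, so they lie in $\fD_{\aleph_\omega}$. Hence so does $F$.
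\end{proof}

For Theorem \ref{main}(ii) we use the construction of Eklof and Trlifaj \cite{ET}. By (H1), $2^{\aleph_\omega}=\aleph_\omega^{\aleph_0}=\aleph_{\omega+1}$. Let $\mathcal S$ be a set of representatives of the $\aleph_1$-free groups of size at most $\aleph_\omega$, so that $|\mathcal S|\le\aleph_{\omega+1}$. Write each $S\in\mathcal S$ as $A_S/B_S$ with $A_S$ free of size at most $\aleph_\omega$.

Define a continuous chain $\langle C_\xi\mid\xi<\aleph_{\omega+1}\rangle$ starting with $C_0=\Z$. Let $C_{\xi+1}$ be the pushout which adjoins to $C_\xi$ an extension to $A_S$ of every homomorphism $B_S\to C_\xi$, for all $S\in\mathcal S$. Then $C_{\xi+1}/C_\xi$ is a direct sum of members of $\mathcal S$, and inductively $|C_\xi|\le2^{\aleph_\omega}$. Let $C$ be the union of the chain. Thus $|C|\le\aleph_{\omega+1}$.

Every homomorphism $B_S\to C$ maps into some $C_\xi$ and therefore extends to $A_S$. So $\Ext(S,C)=0$ for all $S\in\mathcal S$. By Theorem \ref{dec} and Eklof's Lemma, $\Ext(F,C)=0$ for all $\aleph_\omega$-free $F$. On the other hand, $C$ is a nonzero member of $\fD_{\aleph_\omega}$ and hence $\aleph_1$-free. A nonzero torsion-free cotorsion group contains a copy of $\mathbb Q$ or of the $p$-adic integers for some $p$, and so is not $\aleph_1$-free. Therefore $C$ is not cotorsion. This completes the proof of Theorem \ref{main}. \qed

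\section{The proof of Theorem \ref{pid}}\label{s6}

Let $\rho=|L|\ge\beth_{\omega^2}$, let $Q$ be the quotient field of $R=L[t]$, and let $\Pi$ be the set of monic irreducible polynomials. Then $|\Pi|=|R|=\rho$. Put
\[
Z=\prod_{p\in\Pi}R/pR,\qquad C=\{z\in Z\mid z\text{ has support of size}<\rho\},\qquad D=Z/C.
\]
A nonzero element of $R$ is invertible modulo all but finitely many $p$, so $D$ is a nonzero $Q$-vector space. As $\Hom(Q,Z)=0$, the group $\Hom(Q,D)\neq0$ embeds in $\Ext(Q,C)$. Hence $C$ is not cotorsion. The module $Z$ is pure-injective. So for torsion-free $F$ we have $\Ext(F,C)=0$ if and only if every homomorphism $F\to D$ lifts to $Z$.

For a finite linearly independent tuple $\bar x$ in a torsion-free module $F$, let $b(\bar x)$ be the set of $p\in\Pi$ such that $\bar x$ becomes dependent in the $R/pR$-vector space $F/pF$. For infinite $\nu$, let $\fE_\nu$ be the class of torsion-free $F$ in which $|b(\bar x)|\le\nu$ for all such $\bar x$. This class is closed under submodules.

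In a flat Mittag-Leffler module, $\bar x$ lies in a pure projective submodule, see \cite{HT}. This submodule is free, and each $p\in b(\bar x)$ divides a fixed nonzero minor of the coordinate matrix of $\bar x$. So all flat Mittag-Leffler modules lie in $\fE_{\aleph_0}$. It therefore suffices to prove $\Ext(F,C)=0$ for all $F$ in
\[
\fE=\bigcup\{\fE_\nu\mid\aleph_0\le\nu<\beth_{\omega^2}\}.
\]

\begin{lemma}\label{base}
If $F\in\fE$ and $|F|\le\rho$, then $\Ext(F,C)=0$.
\end{lemma}

\begin{proof}
Let $F\in\fE_\nu$ with $\nu<\rho$, and let $\varphi:F\to D$ be a homomorphism. Enumerate a maximal independent subset of $F$ as $\langle x_\alpha\mid\alpha<\tau\rangle$ with $\tau\le\rho$. Choose $z_\alpha\in Z$ representing $\varphi(x_\alpha)$. Let $b_\alpha$ be the union of the sets $b(\bar x)$, where $\bar x$ ranges over the finite tuples of distinct elements of $\{x_\beta\mid\beta\le\alpha\}$. Then $|b_\alpha|\le|\alpha|+\nu<\rho$.

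For each $p$, the $x_\alpha$ with $p\notin b_\alpha$ are independent in $F/pF$. So there is a homomorphism $\psi_p:F\to R/pR$ with $\psi_p(x_\alpha)=z_\alpha(p)$ whenever $p\notin b_\alpha$. The map $\psi=(\psi_p)_{p\in\Pi}:F\to Z$ satisfies $\psi(x_\alpha)+C=\varphi(x_\alpha)$ for all $\alpha$. As $D$ is torsion-free, $\psi$ lifts $\varphi$.
\end{proof}

In place of (H) we now use Shelah's Revised GCH. Related applications to almost disjoint families can be found in \cite{K,So}.

\begin{theorem}[\cite{S460}]\label{rgch}
Let $\mu$ be an uncountable strong limit cardinal and $Y$ a set with $|Y|\ge\mu$. For every sufficiently large regular $\sigma<\mu$ there is a family of at most $|Y|$ subsets of $Y$, each of size $\sigma$, such that every subset of $Y$ of size $\sigma$ is covered by fewer than $\sigma$ members of the family.
\end{theorem}

\begin{lemma}\label{step}
Every $F\in\fE$ with $|F|=\lambda>\rho$ has a filtration whose factors lie in $\fE$ and have size less than $\lambda$.
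\end{lemma}

\begin{proof}
Let $F\in\fE_\nu$ with $\nu<\beth_{\omega^2}$. Then $\mu=\beth_\omega(\nu)$ is also less than $\beth_{\omega^2}$. Given a set $Y$ with $|Y|\ge\mu$, apply Theorem \ref{rgch} with some $\sigma>\nu$, and let $\cP(Y)$ consist of all subsets of members of the resulting family. Then $|\cP(Y)|\le|Y|$. Moreover, every subset of $Y$ of size at least $\mu$ contains a member of $\cP(Y)$ of size $\nu^+$.

Choose a continuous chain $\langle M_\alpha\mid\alpha<\cf\lambda\rangle$ of elementary submodels of $\cH(\Theta)$ of size less than $\lambda$, with $R\cup\{R,F\}\subseteq M_0$ and $F\subseteq\bigcup_\alpha M_\alpha$. As in Lemma \ref{chain}, we obtain $M_0$ and each $M_{\alpha+1}$ as the union of an $\omega$-chain with $\cP(Y_l)\subseteq Y_{l+1}$, starting above $M_\alpha$ in the latter case. Then each $M=M_\alpha$ is the union of a chain of sets $Y$ with $\cP(Y)\subseteq M$. A set of size $\mu^+$ is not the union of a chain of sets of size less than $\mu$. Hence:
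\begin{itemize}
\item[$(**)$] Every $u\subseteq M$ of size $\mu^+$ has a subset $v\in M$ of size $\nu^+$.
\end{itemize}

The set $F\cap M$ is a pure submodule, since $R\subseteq M$ and $F$ is torsion-free. We claim that $F/(F\cap M)\in\fE_\mu$. Otherwise there are $x_1,\dots,x_s\in F$, independent modulo $F\cap M$, and $\mu^+$ primes $p$ for each of which we can choose $r_1,\dots,r_s\in R$, not all divisible by $p$, and $y\in F\cap M$ with
\[
r_1x_1+\dots+r_sx_s-y\in pF.
\]
The chosen tuples $(p,r_1,\dots,r_s,y)$ form a set $u\subseteq M$ of size $\mu^+$. Take $v$ as in $(**)$. By elementarity, the congruences indexed by $v$ also have a common solution $x_1',\dots,x_s'$ in $F\cap M$. Then $x_1-x_1',\dots,x_s-x_s'$ are independent in $F$, but dependent modulo $\nu^+$ primes. This contradicts $F\in\fE_\nu$ and proves the claim.

Thus $0$, the modules $F\cap M_\alpha$ and $F$ form the required filtration.
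\end{proof}

Induction on $|F|$, using Lemmas \ref{base} and \ref{step} and Eklof's Lemma, gives $\Ext(F,C)=0$ for all $F\in\fE$. This proves Theorem \ref{pid}. \qed

\section{Final Remark}

Theorem \ref{main} is compatible with the $\aleph_{\omega_1\cdot k}$-free groups with trivial dual of \cite{S1028}. There are $\aleph_1$-free groups $G$ of size $\aleph_1$ with $\Ext(G,\Z)\ne0$, see \cite{EM}, so a filtration by small $\aleph_1$-free groups does not force $\Ext(-,\Z)$ to vanish. Our group $C$, in contrast, is orthogonal to every such $G$.

The black boxes of \cite{S1028} allow ladders of uncountable length, whereas the argument of \cite[Section 4]{DHS} requires ladders of length $\omega$. That argument turns any $\kappa$-free finite-dimensional black box with ladders of length $\omega$ and $|C|$ colors into a $\kappa$-free group $F$ with $\Ext(F,C)\ne0$. Under (H), therefore, no such black box with $\aleph_{\omega+1}$ colors is $\aleph_\omega$-free. In particular, the parenthetical suggestion in \cite[Section 1]{S1028} that ladders of length $\omega$ suffice for $\aleph_{\omega\cdot n}$-freeness cannot be taken to hold for arbitrarily many colors.

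We do not know the exact consistency strength of Theorem \ref{main}(ii), nor whether the cardinals $\aleph_{\omega+1}$ in Theorem \ref{main} and $\beth_{\omega^2}$ in Theorem \ref{pid} can be lowered.

\end{document}
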